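\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\title{Multi-component KdV and Camassa--Holm equations with functional parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrable systems of Bolsinov, Konyaev and Matveev (BKM systems) depend on finitely many constants. We show that they are the case $k=0$ of a series of integrable systems attached to $k$-component solutions of the Gibbons--Tsarev equations, and hence depending on $k$ arbitrary functions of one variable. We give Lax pairs and explicit hierarchies of independent commuting symmetries and conservation laws. The arbitrary functions are essential. For $k\ge1$, the systems with at least four components cannot be reduced to BKM systems by Miura or reciprocal transformations.
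\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with integrable $n$-component evolutionary systems
$$
u_t=\xi(u,u_x,u_{xx},\dots)
$$
and with systems \emph{with a differential constraint}, in which $\xi$ also involves an auxiliary unknown $q$ tied to $u$ by an ordinary differential equation in $x$. The KdV equation is of the first kind and the Camassa--Holm equation is of the second.

Bolsinov, Konyaev and Matveev \cite{BKM} used Nijenhuis operators to construct a family of such systems which contains KdV, Harry Dym, Camassa--Holm, Kaup--Boussinesq and their coupled versions. These \emph{BKM systems} are labelled by finitely many integers and the coefficients of one polynomial. By \cite[Theorem 4]{BKM}, they exhaust that construction for differentially non-degenerate operators and generic conservation laws. Later work has supplied finite-gap solutions \cite{red,QS} and Lax pairs \cite{KM} for the same family; see the survey \cite{problems}.

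We enlarge the family to one that depends on arbitrary functions. A typical new member is the four-component KdV system
\begin{equation}\label{kdv4}
\begin{aligned}
u^1_t&=\tfrac12u^1_{xxx}+\tfrac32u^1u^1_x+u^2_x+3v_x,\\
u^2_t&=(p+\tfrac12u^1)u^2_x+u^2u^1_x+u^3_x+(p'u^2+2p-2u^1)v_x-v_{xxx},\\
u^3_t&=(p+\tfrac12u^1)u^3_x+u^3u^1_x+(2p'u^3-u^2)v_x+p'v_xv_{xx}+p''v_x^3,\\
v_t&=(p+\tfrac12u^1)v_x .
\end{aligned}
\end{equation}
It is integrable for \emph{every} function $p=p(v)$, and it is not equivalent to a BKM system even for $p=0$.

Let us fix the terminology. We work locally with holomorphic objects; the formulas make equal sense for real data. The $j$-th $x$-derivative of $u^i$ has \emph{degree} $j$. A \emph{formal differential series} is a sum of homogeneous differential polynomials of degrees $0,1,2,\dots$ whose coefficients are functions of $u$. These series form an integral domain $\cF$ with total derivative $\partial_x$. A \emph{flow} is the derivation $\partial_t$ of $\cF$ defined by a system $u_t=\xi\in\cF^n$ and the chain rule. It is \emph{non-formal} if $\xi$ is a differential polynomial. As in \cite{BKM}, a system with a constraint is turned into a flow by solving the constraint for $q$ in $\cF$.

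Two flows are \emph{symmetries} of each other if they commute, and $\mathrm v\in\cF$ is a \emph{conservation law density} if $\partial_t\mathrm v\in\partial_x\cF$. Our flows have no terms of degree zero. Their part of degree one, $u_t=H(u)u_x$, is the \emph{hydrodynamic limit}.

Our main result attaches integrable systems of four types to every solution of the Gibbons--Tsarev equations in $k\ge0$ variables. The BKM systems of Types I--IV are the case $k=0$.

Section \ref{s2} describes the systems and their symmetries and conservation laws (Theorem \ref{T1}). Section \ref{s3} gives a coordinate-free version that allows Jordan blocks (Theorems \ref{T2} and \ref{T3}), followed by examples. It also contains Theorem \ref{T4}, which says that the systems lie outside the Nijenhuis framework and that their functional parameters cannot be removed. The proofs are in Sections \ref{s4} and \ref{s5}.

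The construction combines two known ideas. The first is the Schr\"odinger operator with an energy-dependent potential \cite{AF,MAS,Pavlov}, which also underlies the BKM systems \cite{KM}. From this theory we take the Gelfand--Dikii equation \cite{GD} for a generating series $W$ and the conserved density $1/W$. The second is the variable spectral parameter of \cite{BZM}. We let it obey the Loewner equations of Gibbons and Tsarev \cite{GT1,GT2}. In \cite{KK}, equations of this kind on Hurwitz spaces give integrable systems in which the branch points are \emph{independent} variables. Here their analogues $v^i$ are \emph{unknown functions}, transported with velocities that depend on the potential. The new ingredients are this coupling and a Schwarzian correction to the potential, without which the equations would not close. We have not found the resulting systems in the literature.

\section{Explicit formulas for the systems, their symmetries and conservation laws}\label{s2}

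\subsection{Four types of equations}\label{s21}

Let $k\ge0$ and let $V$ be a small $k$-dimensional ball with coordinates $v^1,\dots,v^k$. Choose functions $p_1,\dots,p_k,g$ on $V$, with $p_i\neq p_j$ and $g_i:=\partial_ig\ne0$, satisfying the \emph{Gibbons--Tsarev equations}
\begin{equation}\label{GT}
\partial_ip_j=\frac{g_i}{p_i-p_j},\qquad \partial_i\partial_jg=\frac{2g_ig_j}{(p_i-p_j)^2},\qquad i\ne j .
\end{equation}
For $k=1$ there is no condition. In general, up to changes $v^i\mapsto\tilde v^i(v^i)$, the solutions depend on $k$ arbitrary functions of one variable \cite{GT1,GT2}. Put $P=\operatorname{diag}(p_1,\dots,p_k)$ and
\begin{equation}\label{omega}
s=\det(z\Id-P),\qquad \omega=(P^*-z\Id)^{-1}\dd g,
\end{equation}
so that $\omega=\sum g_i\,\dd v^i/(p_i-z)$. Equations \eqref{GT} express the complete integrability of the \emph{Loewner equation} $\dd z=\omega$.

A \emph{marked point} is either a solution $z=a(v)$ of the Loewner equation or $a=\infty$. Near a marked point there is a \emph{local parameter} $\eps(z,v)$, that is, a first integral with a simple zero at $z=a$. We normalise it by $\eps=z-a$ (respectively $\eps=1/z$) at the centre of $V$. In the coordinate $y=1/z$ the Loewner equation reads $\dd y=O(y^3)$, so at infinity $\eps=z^{-1}+O(z^{-3})$.

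Next choose positive integers $n_0,\dots,n_N,\ell_1,\dots,\ell_N$ with
$$
d=n_0-2k-\ell_1n_1-\dots-\ell_Nn_N\ge0,
$$
and a polynomial $m=\kappa\prod(z-a(v))^{\mu_a}$ of degree at most $d$. Here $\kappa\ne0$ is a constant and the roots are marked points. Put $\mu_\infty=d-\deg m$, and $\mu_a=0$ at all other marked points.

The unknown functions $u$ are $v^1,\dots,v^k$ and the coefficients of monic polynomials $A,Q_1,\dots,Q_N$ in $z$ of degrees $n_0,n_1,\dots,n_N$. Their number is $n=k+n_0+\dots+n_N$. We work near a point at which $sAQ_1\cdots Q_N$ does not vanish at the finitely many finite marked points in use.

We lift $\partial_x$, and any flow $\partial_t$, to functions that also depend on $z$:
$$
D=\partial_x+\omega(v_x)\,\partial_z,\qquad D_t=\partial_t+\omega(v_t)\,\partial_z .
$$
These derivations annihilate every local parameter, so they act on series in $\eps$ coefficient by coefficient. Define the \emph{potential}
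\begin{equation}\label{U}
U=\frac{A}{\Pi s^2}+S,\qquad \Pi=m\,Q_1^{\ell_1}\cdots Q_N^{\ell_N},\qquad S=-D\theta-\tfrac12\theta^2,\qquad \theta=\frac{Ds}{s}.
\end{equation}
The correction $S$ has degree two and equals $(\tr P)_{xx}\,z^{-1}+O(z^{-2})$ at infinity. At each marked point, $\rho_a=\kappa\eps^{\mu_a}A/(\Pi s^2)$ is an invertible power series in $\eps$ whose coefficients are functions of $u$. We write $\rho_\infty=1-f\eps+\dots$.

Let $w$ be a rational function of $z$ with poles at marked points. Put
$$
X=sD,\qquad Y=D_t-wD=\partial_t-w\,\partial_x+B\,\partial_z,\qquad B=\omega(v_t-wv_x),\qquad h=\frac{Ys}{s}+Dw,
$$
and consider the system
\begin{equation}\label{sys}
\begin{aligned}
v_t&=w(P)\,v_x,\\
YQ_j&\equiv0\pmod{Q_j},\qquad j=1,\dots,N,\\
YA&=\Bigl(2h+\frac{Y\Pi}{\Pi}\Bigr)A+\Pi\,X^2h .
\end{aligned}
\end{equation}
It is to be read from top to bottom. The first line determines $B$ and $h$. The second says that $\partial_tQ_j$ is the remainder of $w\,\partial_xQ_j-B\,\partial_zQ_j$ modulo $Q_j$. The third gives $\partial_tA$. For the following choices of $w$, the resulting expression for $\partial_tA$ is a polynomial in $z$ of degree less than $n_0$ (in Types I and III, by virtue of the constraint).

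\medskip
\textbf{Type I.} For a finite marked point $a$ with $\mu_a=0$, take
$$
w=\frac{q}{\partial_z\eps(a)\,(z-a)},\qquad \kappa\bigl(qq_{xx}-\tfrac12q_x^2+U(a)q^2\bigr)=1 .
$$

\textbf{Type II.} For a finite marked point with $\mu_a\ge1$, take the same $w$ with $q=(\rho_a|_{\eps=0})^{-1/2}$.

\textbf{Type III.} If $\mu_\infty=0$, take $w=z+q$ with the constraint $\kappa(q+\tr P)_{xx}+2q=f$.

\textbf{Type IV.} If $\mu_\infty\ge1$, take $w=z+\frac12f$.

\medskip
Types II and IV are evolutionary. Types I and III have one constraint, which may involve $v_x$ and $v_{xx}$.

\subsection{Commuting flows and conservation laws}\label{s22}

\textbf{Step 1.} At a marked point $a$, solve the Gelfand--Dikii equation
\begin{equation}\label{GDeq}
\kappa\eps^{\mu_a}\bigl(WD^2W-\tfrac12(DW)^2+SW^2\bigr)+\rho_aW^2=1
\end{equation}
in $\cF[[\eps]]$. The expression in brackets raises the degree by two. Hence recursion on the degree gives a unique solution $W_a=\rho_a^{-1/2}+(\text{terms of positive degree})$, once the square root is chosen. At infinity we choose $W_\infty=1+O(\eps)$.

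\textbf{Step 2.} For $r\ge0$, let $w_{a,r}$ be the principal part of $\eps^{-r-1}W_a$ at $a$. It is a polynomial in $(z-a)^{-1}$ without constant term if $a$ is finite, and a polynomial in $z$ if $a=\infty$. Denote by $\partial_{a,r}$ the system \eqref{sys} with $w=w_{a,r}$.

\textbf{Step 3.} Expand $1/W_a=\sum_{r\ge0}\mathrm v_{a,r}\,\eps^r$.

\medskip
The coefficient of $\eps^0$ in \eqref{GDeq}, or of $\eps^1$ if $a=\infty$, shows that the equations of Types I--IV are the systems $\partial_{a,0}$.

\begin{Theorem}\label{T1}
For every solution of \eqref{GT} and every choice of the remaining parameters, the $\partial_{a,r}$ are linearly independent, pairwise commuting flows. The $\mathrm v_{a,r}$ are their common conservation law densities and are linearly independent modulo total derivatives. If $\mu_a\ge1$, then all $\partial_{a,r}$ and $\mathrm v_{a,r}$ are non-formal, and the orders of the $\partial_{a,r}$ are unbounded. For $k=0$, the equations of Types I--IV are the BKM systems of Types I--IV with non-zero polynomial $m$.
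\end{Theorem}

Since $\sum_a\mu_a=d$, non-formal hierarchies exist whenever $d\geq1$, as in \cite{BKM}.

\section{General construction}\label{s3}

\subsection{Parameters of the construction}

An operator field $P$ and a function $g$ on $V$ form a \emph{Loewner pair} if the forms $\dd g,P^*\dd g,\dots,(P^*)^{k-1}\dd g$ are linearly independent at every point and the form $\omega$ from \eqref{omega} satisfies
\begin{equation}\label{flat}
\dd\omega+\omega\wedge\partial_z\omega=0 .
\end{equation}
Here $\dd$ is taken with respect to $v$. For comparison, the construction in \cite{BKM} starts from a Nijenhuis operator $L$ and a function $f$ for which $(L^*-z\Id)^{-1}\dd f$ is closed. For diagonal $P$, the poles of orders two and one in \eqref{flat} give the two equations \eqref{GT}. Non-diagonal versions of \eqref{GT} are studied in \cite{ALPG}.

Equation \eqref{flat} is the Frobenius condition for $\dd z=\omega$. Thus all the definitions of Section \ref{s2} apply to any Loewner pair.

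Fix a finite set $\Gamma$ of marked points containing $\infty$ and the roots of $m$. Let $\cR$ be the ring generated over $\cF$ by $z$ and the $(z-a)^{-1}$ with finite $a\in\Gamma$. We call $w\in\cR$ \emph{admissible} if it is a linear combination of $1$ and the $w_{a,r}$, $a\in\Gamma$, with constant coefficients. At every $a\in\Gamma$ we then have
\begin{equation}\label{adm}
w=c_a(\eps)W_a+R_a,\qquad R_a=O(1)\ \text{ if }a\ne\infty,\qquad R_\infty=O(\eps),
\end{equation}
where $c_a$ is a polynomial in $\eps^{-1}$ with constant coefficients. System \eqref{sys} is linear in $w$, and $w=1$ gives $u_t=u_x$.

\subsection{Main theorems}

\begin{Theorem}\label{T2}
Let $(P,g)$ be a Loewner pair.
\begin{enumerate}
\item For every admissible $w$, system \eqref{sys} defines a flow. It satisfies
\begin{equation}\label{Lax}
D_tU=Jw,\qquad J=D^3+2UD+(DU),
\end{equation}
which is the compatibility condition of the Lax pair
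$$
D^2\psi+\tfrac12U\psi=0,\qquad D_t\psi=wD\psi-\tfrac12(Dw)\psi .
$$
\item At every marked point, $D_t(1/W_a)=D(w/W_a)$.
\item The flows defined by any two admissible functions commute.
\end{enumerate}
\end{Theorem}

The role of $S$ is seen from the identity $s^{3/2}\circ(D^2+\frac12U)\circ s^{1/2}=X^2+\frac12A/\Pi$. The Lax operator is singular at the eigenvalues of $P$, but it becomes regular there when written in terms of the polynomial vector field $X$.

\begin{Theorem}\label{T3}
For any Loewner pair, the flows $\partial_{a,r}$ are linearly independent, and the densities $\mathrm v_{a,r}$ are linearly independent modulo total derivatives. If $\mu_a\ge1$, then all $\partial_{a,r}$ and $\mathrm v_{a,r}$ are non-formal, and $\partial_{a,j\mu_a}$ has order at least $2j+3$ for every $j\ge0$.
\end{Theorem}

Theorem \ref{T1} follows from these two theorems and Example \ref{exBKM} below.

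We now compare the new systems with the old ones. An invertible Miura transformation $u\mapsto\varphi(u)+(\text{terms of positive degree})$ acts on the hydrodynamic limit $H$ by the diffeomorphism $\varphi$. A reciprocal transformation replaces $H$ by a fractional-linear function of $H$ whose coefficients are functions of $u$. For the systems of Types I--IV in \cite{BKM}, including those of its general construction, $H$ equals $q(L-\lambda\Id)^{-1}$ or $L+q\Id$, where $L$ is a Nijenhuis operator.

\begin{Theorem}\label{T4}
Let $k\ge1$ and let $(P,g)$ be given by a solution of \eqref{GT}.
\begin{enumerate}
\item Let $n\ge4$. On no open set can the hydrodynamic limit of a system of Type I--IV be written as
$$
H=(\alpha L+\beta\Id)(\gamma L+\delta\Id)^{-1}
$$
with a Nijenhuis operator $L$ and functions $\alpha,\beta,\gamma,\delta$. In particular, no composition of Miura and reciprocal transformations takes the system to a BKM system of Type I--IV.
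\item If two such systems of Type III or IV, with any numbers of components, are related by a Miura transformation, then their pairs $(P,g)$ are locally isomorphic up to $P\mapsto P+\mathrm{const}\cdot\Id$ and $g\mapsto g+\mathrm{const}$.
\end{enumerate}
\end{Theorem}

For $k\ge1$, the condition $n\ge4$ excludes only the case $k=1$, $n_0=2$, $N=0$.

The commuting flows also give solutions of a three-dimensional system.

\begin{Corollary}\label{cor}
Let $\mu_\infty\ge1$ and write $w_{\infty,1}=z^2+qz+\tilde q$. For any common solution $u(x,y,t)$ of the flows $\partial_y=\partial_{\infty,0}$ and $\partial_t=\partial_{\infty,1}$, there is locally a function $\phi$ with $\phi_x=q$ and $\phi_y=\tilde q-g$. The pair $(g,\phi)$ solves the Manakov--Santini system \cite{MS}
$$
\begin{aligned}
g_{xt}-g_{yy}-(gg_x)_x+\phi_xg_{xy}-\phi_yg_{xx}&=0,\\
\phi_{xt}-\phi_{yy}-g\phi_{xx}+\phi_x\phi_{xy}-\phi_y\phi_{xx}&=0 .
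\end{aligned}
$$
\end{Corollary}

For $k=0$ the function $g$ is constant, and one recovers dispersive reductions of the Mikhalev equation of the kind studied in \cite{MAS,Pavlov,FNR}. Hydrodynamic reductions of the Manakov--Santini system were studied in \cite{PCC}.

\subsection{Known systems and new examples}

\begin{Ex}[BKM systems]\label{exBKM}
Let $k=0$. Then $s=1$, $S=0$, $D=\partial_x$, and the marked points are constants. Take $A=\det(z\Id-L_0)$ and $Q_j=\det(z\Id-L_j)$, where $L_0,\dots,L_N$ are the differentially non-degenerate blocks of \cite{BKM}. The coefficients of these polynomials are coordinates, and $U=\sigma/((-1)^dm)$, where $\sigma$ is the function used there.

Equation \eqref{Lax} with $w=q/(z-\lambda)$ or $w=z+q$ is the evolution of $\sigma$ under the BKM system with polynomial $(-1)^dm$; see \cite[Section 4]{BKM} and \cite{KM}. The map $u\mapsto\sigma$ is an immersion at generic points, so this evolution determines the flow. The series $W_a$ differs from the series $\mathrm w$ of \cite{BKM} by an invertible factor with constant coefficients. Hence the equations of Types I--IV are the BKM equations, up to rescaling $t$ and adding a constant multiple of $u_x$.

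For $k\ge1$, setting $v=\mathrm{const}$ gives in the same way a BKM system whose polynomial is proportional to $ms^2$. The new systems set its double roots in motion.
\end{Ex}

\begin{Ex}[Four-component KdV system]\label{exKdV}
Let $k=1$, $g=v$, $P=p(v)$ and $N=0$. With $\tau=s=z-p$ we have $D\tau=-v_x(\tau^{-1}+p')$ and
$$
S=S_*+\frac{v_{xx}+\frac12p'^2v_x^2}{\tau^2}+\frac{(p'v_x)_x}{\tau},\qquad S_*=\frac{3v_x^2}{2\tau^4}+\frac{2p'v_x^2}{\tau^3}.
$$
The terms of $S-S_*$ can be absorbed into $A$ by an invertible triangular Miura transformation. For $w=z+q$ we get $v_t=(p+q)v_x$, $Yz=v_x$, $Y\tau=v_x(1+p'\tau)$, $Dw=q_x-v_x/\tau$ and
$$
D^3w=q_{xxx}-\frac{v_{xxx}}{\tau}-\frac{3p'v_xv_{xx}+p''v_x^3}{\tau^2}-\frac{3v_xv_{xx}+2p'^2v_x^3}{\tau^3}-\frac{5p'v_x^3}{\tau^4}-\frac{3v_x^3}{\tau^5}.
$$
Now take $n_0=3$ and $m=-1$. Then
$$
U=-z+u^1+u^2\tau^{-1}+u^3\tau^{-2}+S_*,\qquad q=\tfrac12u^1 .
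$$
Write \eqref{Lax} as $YU=D^3w+2UDw$. The coefficients of $\tau^{-5},\tau^{-4},\tau^{-3}$ and $\tau$ cancel, and those of $\tau^0,\tau^{-1},\tau^{-2}$ give \eqref{kdv4}. Up to constant factors and total derivatives, the first conservation law densities are
$$
u^1,\qquad v+u^2+\tfrac14(u^1)^2,\qquad \int p\,\dd v+pu^2+u^3+\tfrac12u^1(v+u^2)+\tfrac18\bigl((u^1)^3-(u^1_x)^2\bigr).
$$
By Theorem \ref{T4}, the function $p'(v)$, up to a shift of $v$, is a Miura invariant of \eqref{kdv4}.
\end{Ex}

\begin{Ex}[Three-component Camassa--Holm system]
In the same setting take $n_0=2$ and $m=-2$, so that $U=-\frac12+u^1\tau^{-1}+u^2\tau^{-2}+S_*$. The equation of Type III is
$$
\begin{aligned}
u^1_t&=(p+q)u^1_x+2u^1q_x+u^2_x+(p'u^1+1)v_x-v_{xxx},\\
u^2_t&=(p+q)u^2_x+2u^2q_x+(2p'u^2-u^1)v_x+p'v_xv_{xx}+p''v_x^3,\\
v_t&=(p+q)v_x,\qquad u^1=q-q_{xx}.
\end{aligned}
$$
For $v=0$ and $p(0)=0$, this is the two-component Camassa--Holm system \cite{CLZ}, with $u^2$ proportional to the square of the density.
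\end{Ex}

\begin{Ex}[Polynomial systems for every $k$]
Let $\Lambda=z^{k+1}+v^1z^{k-1}+\dots+v^k$. Identify $T_vV$ with $\mathbb C[z]/(\partial_z\Lambda)$ by $\nu\mapsto\dd\Lambda(\nu)$. Let $P$ be multiplication by $z$ and let $g=v^1/(k+1)$. Then $\omega=-\dd\Lambda/\partial_z\Lambda$, so $\Lambda$ is a first integral and $(P,g)$ is a Loewner pair. At $v=0$, the operator $P$ is a single Jordan block. For $N=0$, constant $m$ and any $n_0>2k$, the system of Type IV has polynomial coefficients.
\end{Ex}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{s4}

We compute in the ring obtained from $\cR$ by inverting $s$ and the $Q_j$, and in the rings $\cF((\eps))$ of expansions at marked points. Three elementary facts will be used.
\begin{itemize}
\item[(a)] An element of $\cR$ that is regular at all finite points of $\Gamma$ is a polynomial.
\item[(b)] If $T$ is $s$ or one of the $Q_j$, then $\cR/T\cR=\cF[z]/(T)$. Indeed, $T(a)$ is invertible for finite $a\in\Gamma$.
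\item[(c)] The map $\nu\mapsto s\,\omega(\nu)$ is an isomorphism from $T_vV$ onto the polynomials of degree less than $k$. Indeed, $\omega(\nu)=-\sum_{j\ge0}\dd g(P^j\nu)z^{-j-1}$, so the map is injective.
\end{itemize}

By \eqref{flat}, the commutator of the lifts of two flows is the lift of their commutator. In particular, $[D_t,D]=0$. With $\eta=Dw$ it follows that
\begin{equation}\label{comm}
[Y,D]=\eta D,\qquad [Y,D^2]=2\eta D^2+(D\eta)D,\qquad [Y,X]=hX .
\end{equation}
Equation \eqref{Lax} is equivalent to
\begin{equation}\label{Lax2}
YU=D^2\eta+2\eta U .
\end{equation}

The first two lemmas hold for any $w\in\cR$ and any flow with $v_t=w(P)v_x$.

\begin{Lemma}\label{L1}
The derivations $X$ and $Y$ preserve $\cR$, and $h\in\cR$.
\end{Lemma}

\begin{proof}
By (c), $E:=Xz=s\,\omega(v_x)$ is a polynomial. Further,
$$
Yz=B=\dd g\bigl((P-z\Id)^{-1}(w(P)-w(z)\Id)\,v_x\bigr)
$$
is a divided difference of $w$ and so belongs to $\cR$. Both derivations map $\cF$ into $\cR$, hence they preserve $\cR$.

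We have $hs=Ys+Xw\in\cR$, and \eqref{comm} gives $hE=[Y,X]z\in\cR$. Therefore $(hs)E=0$ in $\cR/s\cR$. By (b), this quotient is a free $\cF$-module of rank $k$. The determinant of multiplication by $E$ on it is a polynomial in $v_x$. It is non-zero, because by (c) we have $E=1$ for a suitable value of $v_x$. Since $\cF$ is an integral domain, multiplication by $E$ is injective. Thus $hs\in s\cR$. (For $k=0$ this last claim is trivial.)
\end{proof}

\begin{Lemma}\label{L2}
The following identity holds:
$$
YA-\Bigl(2h+\frac{Y\Pi}{\Pi}\Bigr)A-\Pi X^2h=\Pi s^2\,(D_tU-Jw).
$$
\end{Lemma}

\begin{proof}
Put $\chi=Ys/s=h-\eta$. By \eqref{comm},
$$
Y\theta=D\chi+\eta\theta,\qquad YD\theta=D^2\chi+\theta D\eta+2\eta D\theta .
$$
Hence $YS-2\eta S=-D^2\chi-\theta Dh$. Since $X^2h=s^2(D^2h+\theta Dh)$, this can be written as
$$
s^2(YS-2\eta S)=s^2D^2\eta-X^2h .
$$
For $\tilde U=A/\Pi=s^2(U-S)$ we obtain
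$$
Y\tilde U-2h\tilde U-X^2h=s^2(YU-2\eta U)-s^2(YS-2\eta S)-X^2h=s^2(YU-2\eta U-D^2\eta).
$$
The last bracket equals $D_tU-Jw$. It remains to multiply by $\Pi$.
\end{proof}

We now prove the first statement of Theorem \ref{T2}. The first two lines of \eqref{sys} define $v_t$ and, by (b), the polynomials $\partial_tQ_j$ of degree less than $n_j$. Then $YQ_j\in Q_j\cR$. As $m$ is invertible in $\cR$, we get $Y\Pi/\Pi\in\cR$. By Lemma \ref{L1}, the third line has the form $\partial_tA=\Phi$ with $\Phi\in\cR$. We must show that $\Phi$ is a polynomial of degree less than $n_0$.

Let $\partial_t^0$ be the auxiliary flow with the same $v_t$ and $\partial_tQ_j$, but with $\partial^0_tA=0$. Lemma \ref{L2} applied to it gives
\begin{equation}\label{Phi}
\Phi=\Pi s^2\,(Jw-D^0_tU).
\end{equation}
Put $G(W)=WD^2W-\frac12(DW)^2+UW^2$. Equation \eqref{GDeq} says that $G(W_a)=\kappa^{-1}\eps^{-\mu_a}$. Since $D\,G(W)=W\cdot JW$, we have $JW_a=0$. By \eqref{adm}, $Jw=JR_a$ at every $a\in\Gamma$.

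At a finite $a$, both $JR_a$ and $D_t^0U$ are $O(\eps^{-\mu_a})$, while $\Pi s^2=O(\eps^{\mu_a})$. Thus $\Phi$ is regular at $a$, and by (a) it is a polynomial. At infinity, $R_\infty=O(\eps)$ and $U=\kappa^{-1}\eps^{-\mu_\infty}+O(\eps^{1-\mu_\infty})$ with a constant leading coefficient. So $JR_\infty$ and $D^0_tU$ are $O(\eps^{1-\mu_\infty})$. Since $\Pi s^2$ has degree $n_0-\mu_\infty$, we get $\deg\Phi<n_0$.

Thus \eqref{sys} defines a flow, and Lemma \ref{L2} gives \eqref{Lax}. As $D$ and $D_t$ commute, the usual computation for the Schr\"odinger operator identifies \eqref{Lax} with the compatibility condition of the Lax pair.

Formula \eqref{Phi} also covers Types I and III with $q$ treated as an independent unknown. There $\Phi$ has one superfluous term, namely a simple pole at $a$ or a multiple of $z^{n_0}$. Its coefficient is proportional to $q_{xxx}+2U(a)q_x+U(a)_xq$ or to $(\kappa(q+\tr P)_{xx}+2q-f)_x$ respectively. It therefore vanishes by the differentiated constraint.

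From now on $w$ is admissible and $\partial_t$ is its flow.

\begin{Lemma}\label{L3}
At every marked point, $YW_a=-\eta W_a$.
\end{Lemma}

\begin{proof}
Write $W=W_a$ and $Z=YW+\eta W\in\cF((\eps))$. By \eqref{comm},
$$
YDW=DZ-WD\eta,\qquad YD^2W=D^2Z-DW\,D\eta-WD^2\eta+\eta D^2W .
$$
Apply $Y$ to $G(W)=\kappa^{-1}\eps^{-\mu_a}$ and use $Y\eps=0$ and \eqref{Lax2}. All the terms containing $\eta$ cancel, and we are left with
$$
WD^2Z+ZD^2W-DW\,DZ+2UWZ=0 .
$$
Suppose $Z\ne0$, and let $Z_0$ be its homogeneous component of the lowest differential degree. The component of that degree on the left is $2\kappa^{-1}\eps^{-\mu_a}\rho_a^{1/2}Z_0\ne0$, a contradiction.
\end{proof}

The lemma gives $Y(1/W_a)=\eta/W_a$, which is the second statement of Theorem \ref{T2}. Since $D$ and $D_t$ act on the coefficients of $\eps$-expansions as $\partial_x$ and $\partial_t$, each $\mathrm v_{a,r}$ is a conservation law density.

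Now let $w_1,w_2$ be admissible, with flows $\partial_1,\partial_2$ and lifts $D_1,D_2$. Put $Y_i=D_i-w_iD$ and $\eta_i=Dw_i$.

\begin{Lemma}\label{L4}
We have $Y_1w_2=Y_2w_1$.
\end{Lemma}

\begin{proof}
Put $\langle\alpha,\beta\rangle=\alpha D\beta-\beta D\alpha$ and
$$
F=Y_1w_2-Y_2w_1=D_1w_2-D_2w_1-\langle w_1,w_2\rangle .
$$
By Lemma \ref{L1}, $F\in\cR$. At $a\in\Gamma$, write $w_i=\hat W_i+R_i$ as in \eqref{adm}, with $\hat W_i=c_i(\eps)W_a$. Then $\langle\hat W_1,\hat W_2\rangle=0$, and Lemma \ref{L3} gives $D_i\hat W_j=\langle w_i,\hat W_j\rangle=\langle R_i,\hat W_j\rangle$. Consequently,
$$
F=D_1R_2-D_2R_1-\langle R_1,R_2\rangle .
$$
So $F$ is regular at all finite points of $\Gamma$ and vanishes at infinity. By (a), $F=0$.
\end{proof}

Let $K=[\partial_1,\partial_2]$ and let $D_K$ be its lift. By Lemma \ref{L4},
\begin{equation}\label{YY}
[Y_1,Y_2]=D_K-(Y_1w_2-Y_2w_1)D=D_K .
\end{equation}
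We show that $K$ annihilates $v$, the $Q_j$ and $A$, in this order.

By Lemma \ref{L1}, $\omega(Kv)=D_Kz\in\cR$. So the polynomial $s\,\omega(Kv)$, of degree less than $k$, is divisible by $s$. By (b) and (c), $Kv=0$, and hence $D_K=K$.

Both $Y_1$ and $Y_2$ preserve the ideal $Q_j\cR$. So the polynomial $KQ_j$, of degree less than $n_j$, is divisible by $Q_j$ and therefore vanishes.

Finally, \eqref{comm} and \eqref{Lax2} give
$$
Y_1Y_2U=(D^2+2U)Y_1\eta_2+D\eta_1\,D\eta_2+2\eta_1D^2\eta_2+2\eta_2D^2\eta_1+4\eta_1\eta_2U,
$$
where $Y_1\eta_2=DY_1w_2+\eta_1\eta_2$. By Lemma \ref{L4}, this expression is symmetric in the indices $1$ and $2$. Hence $0=D_KU=KA/(\Pi s^2)$. So $K=0$, and Theorem \ref{T2} is proved.

\medskip
We turn to Theorem \ref{T3}. If $\mu_a\ge1$, then \eqref{GDeq} is also a recursion in powers of $\eps$. Hence the coefficients of $W_a$ and $1/W_a$ are differential polynomials. Forming \eqref{sys} from $w_{a,r}$ involves only differentiations, ring operations and divisions by monic polynomials in $z$, so $\partial_{a,r}$ is non-formal.

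To prove independence, take a generic point and a simple root $\zeta$ of $A$. The term $\Pi X^2h$ has degree at least three. So the third line of \eqref{sys} at $z=\zeta$ gives, in degree one,
\begin{equation}\label{root}
\zeta_t=w^{(0)}(\zeta)\,\zeta_x+\omega|_{z=\zeta}\bigl(v_t-w^{(0)}(\zeta)\,v_x\bigr),
\end{equation}
where the superscript $(0)$ denotes the part of degree zero. If the flow of $w$ vanishes, the coefficient of $\zeta_x$ shows that $w^{(0)}(\zeta)=0$. Also, a total derivative has no part of degree zero. It therefore suffices to prove linear independence within each of the two families of functions
$$
\mathrm v^{(0)}_{a,r}=\text{coefficient of $\eps^r$ in }\rho_a^{1/2},\qquad
w^{(0)}_{a,r}(\zeta)=\operatorname*{Res}_{z=a}\frac{\eps^{-r-1}\rho_a^{-1/2}\,\dd z}{\zeta-z}.
$$

Vary $\zeta$, keeping $v$, the $Q_j$ and the other roots of $A$ fixed. Then $\rho_a$ is an invertible series independent of $\zeta$, multiplied by $z-\zeta$ for finite $a$ and by $1-\zeta/z$ for $a=\infty$. The binomial series with exponents $\frac12$ and $-\frac32$ have no zero coefficients. So for finite $a$, the two functions above are $(a-\zeta)^{1/2}$ and $(a-\zeta)^{-3/2}$ respectively, multiplied by polynomials of degree exactly $r$ in $(a-\zeta)^{-1}$. For $a=\infty$, they are polynomials in $\zeta$ of degrees exactly $r$ and $r+1$. Analytic continuation around the points $\zeta=a$ separates the different marked points, and the degrees separate the different $r$. This proves independence.

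To estimate the order, restrict to constant $v$ and linearise at a constant solution. Denoting variations by $\delta$, we obtain from \eqref{GDeq} and \eqref{Lax}
$$
\delta W_a=W_a\sum_{i\ge0}(-2U)^{-i-1}\partial_x^{2i}\delta U,\qquad
\delta U_t=(\partial_x^3+2U\partial_x)\,\delta w+w\,\delta U_x .
$$
For generic $\delta A$, the $i$-th summand has order exactly $i\mu_a$ in $\eps$ if $a$ is finite, and exactly $i\mu_a+1$ if $a=\infty$. For $r=j\mu_a$, the last summand that contributes to the principal part $\delta w$ of $\eps^{-r-1}\delta W_a$ is thus the one with $i=j$. So $\delta w$ has order $2j$ in $\partial_x$, and the linearised flow has order $2j+3$. Theorem \ref{T3} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\eps^{-1}=z+O(z^{-1})$, the two flows have $w_1=z+q$ and $w_2=z^2+qz+\tilde q$ with the same $q$. The formula for $B$ in Lemma \ref{L1} gives $Y_1z=g_x$ and $Y_2z=zg_x+g_y$. Lemma \ref{L4} then reads
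$$
q_y=(\tilde q-g)_x,\qquad q_t=(\tilde q-g)_y-q(\tilde q-g)_x+\tilde q\,q_x .
$$
The first relation gives $\phi$, and the second is the equation for $\phi$. The identity $[Y_1,Y_2]z=0$ reads $g_{xt}=g_{yy}+g_x^2-qg_{xy}+\tilde q\,g_{xx}$, which is the equation for $g$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{s5}

It suffices to work near a point where the $n$ roots $z_1,\dots,z_n$ of $sAQ_1\cdots Q_N$ are distinct, since such points are dense. We first diagonalise the hydrodynamic limit.

Let $\zeta$ be a root of $AQ_1\cdots Q_N$. In the hydrodynamic limit it satisfies \eqref{root}; for the roots of $Q_j$ this follows from the second line of \eqref{sys}. Choose a first integral $\Lambda(z,v)$ of the Loewner equation near $z=\zeta$ with $\partial_z\Lambda\ne0$, and put $y=\Lambda(\zeta,v)$. Since $\dd\Lambda=-\partial_z\Lambda\cdot\omega$, equation \eqref{root} becomes $y_t=w^{(0)}(\zeta)\,y_x$. We also have $v^i_t=w^{(0)}(p_i)\,v^i_x$.

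Thus the $v^i$ and the $n-k$ functions $y$ are coordinates in which $H$ is diagonal, with eigenvalues $w^{(0)}(z_1),\dots,w^{(0)}(z_n)$. In these coordinates the $p_i$ depend on $v$ only. Each $\zeta$ depends only on $v$ and on its own coordinate $y$, with
$$
\frac{\partial\zeta}{\partial y}\ne0,\qquad \frac{\partial\zeta}{\partial v^i}=\frac{g_i}{p_i-\zeta}.
$$
For any two such roots $\zeta_1,\zeta_2$, with coordinates $y^1,y^2$, it follows that
\begin{equation}\label{key}
\frac{\partial}{\partial v^i}\log(\zeta_1-\zeta_2)=\frac{g_i}{(p_i-\zeta_1)(p_i-\zeta_2)}\ne0 .
\end{equation}
Two such roots exist because $n_0\ge2k\ge2$.

For Types I--IV, the function $w^{(0)}$ is fractional-linear and non-constant in $z$. So the eigenvalues of $H$ are distinct and have the same cross-ratios as the roots. If $n\ge4$, take $z_1=\zeta_1$, $z_2=\zeta_2$, $z_3=p_1$ and any fourth root $z_4$, and put
$$
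C=\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)} .
$$
Only the factor $z_1-z_2$ depends on both $y^1$ and $y^2$. Hence, by \eqref{key},
\begin{equation}\label{cross}
\frac{\partial^3\log C}{\partial y^1\,\partial y^2\,\partial v^1}=\frac{g_1}{(p_1-\zeta_1)^2(p_1-\zeta_2)^2}\,\frac{\partial\zeta_1}{\partial y^1}\,\frac{\partial\zeta_2}{\partial y^2}\ne0 .
\end{equation}

Suppose that $H$ is a fractional-linear function of a Nijenhuis operator $L$. Then $L$ has simple spectrum and the same eigendirections as $H$, so it is diagonal in our coordinates. The vanishing of its Nijenhuis torsion means that each eigenvalue of $L$ depends only on its own coordinate. As $C$ is also a cross-ratio of eigenvalues of $L$, the function $\log C$ is a sum of functions of two coordinates each. This contradicts \eqref{cross} and proves the first statement.

For Types III and IV we have $w^{(0)}=z+\frac12f$, so all differences $z_\alpha-z_\beta$ are determined by $H$. The diagonalising coordinates are also determined by $H$, up to order and reparametrisation of each. Among them, the $v^i$ are exactly those on which some difference of two roots belonging to \emph{other} coordinates depends. Indeed, each $v^i$ has this property by \eqref{key}, and no $y$ has it.

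Consequently, a diffeomorphism between two hydrodynamic limits induces a diffeomorphism between the corresponding manifolds $V$. By \eqref{key}, it preserves each $g_i\,\dd v^i$, and hence $\dd g$. The formula
$$
\frac{\partial p_j}{\partial v^i}=\frac{\partial(p_j-\zeta_1)}{\partial v^i}+\frac{g_i}{p_i-\zeta_1}
$$
then shows that it preserves each $\dd p_j$. It also preserves the differences $p_i-p_j$. So $g$ is determined up to an additive constant, and the $p_j$ up to a common additive constant. This proves the second statement.

\section{Conclusion}

We have embedded the BKM systems in a series of integrable systems parametrised by Loewner pairs. All four types of equations persist, together with their Lax pairs, commuting symmetries and conservation laws. The finite list of constants is supplemented by $k$ essential functions of one variable, for any $k$. The mixed derivative \eqref{cross} separates the new systems from those built from Nijenhuis operators.

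Several questions remain open. We have not constructed Hamiltonian structures, and we do not know for which Loewner pairs local ones exist. We have not studied the Cauchy problem or the convergence of the formal flows. It would also be natural to extend the finite-gap reduction of \cite{red} to $k\ge1$. By Corollary \ref{cor}, this would give solutions of the Manakov--Santini system.

\end{document}
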